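\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mader}{\mathrm{mader}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{An asymptotically optimal out-degree condition\\ for subdivisions of theta digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theta digraph $\Theta(\ell_1,\ldots,\ell_t)$ consists of $t$ internally disjoint directed paths of lengths $\ell_1,\ldots,\ell_t$ from one vertex to another. Its Mader number is the least $d$ such that every digraph of minimum out-degree at least $d$ contains a subdivision of it. Complete digraphs show that this number is at least $L-t+1$, where $L=\ell_1+\cdots+\ell_t$. The bound is tight for $t=2$, but for general $t$ the best known upper bound has order $L^4$. We prove that the Mader number is at most $L+O(tL^{3/4}+t^4)$. This determines it asymptotically for every fixed $t$, and more generally for $t=o(L^{1/4})$, however the total length is divided among the paths.
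\end{abstract}

\section{Introduction}
\label{sec.intro}

An undirected graph of large minimum degree contains a subdivision of any prescribed graph. Large minimum out-degree in a digraph is a much weaker assumption. It lets us extend a path forward, but it gives no control over where paths meet, since almost all vertices may have in-degree one.

For a digraph $F$, the \emph{Mader number} $\mader(F)$ is the least integer $d$ such that every digraph of minimum out-degree at least $d$ contains a subdivision of $F$. The complete digraph on $|V(F)|-1$ vertices shows that
\begin{equation}\label{eq.lower}
 \mader(F)\geq |V(F)|-1.
\end{equation}
Mader~\cite{Mader85} conjectured in 1985 that $\mader(F)$ is finite for every acyclic $F$. A recent preprint~\cite{MaderProof} proves the conjecture with the bound $27|V(F)|^4$, which leaves a wide gap to \eqref{eq.lower}.

The simplest digraphs in which many paths split and meet again are the \emph{theta digraphs}, also called spindles. For positive integers $\ell_1,\ldots,\ell_t$, at most one of which is $1$, the digraph $\Theta(\ell_1,\ldots,\ell_t)$ is the union of $t$ internally disjoint directed paths of these lengths from a vertex $x$ to another vertex $y$. Finding a subdivision of it means finding $t$ such paths of lengths \emph{at least} $\ell_1,\ldots,\ell_t$. We write $L=\sum_{i=1}^t\ell_i$, so that the digraph has $L-t+2$ vertices.

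For $t=2$, Liu and Yoo~\cite{LiuYoo} proved that \eqref{eq.lower} holds with equality, and they asked for which digraphs this happens. Chen et al.~\cite[Problems 5.1 and 5.2]{Chen} posed the problem of determining $\mader(\Theta(\ell_1,\ldots,\ell_t))$ for $t\geq 3$, and asked when \eqref{eq.lower} is attained.

\subsection{Our results}

We solve the first of these two problems asymptotically. For all $t\geq 2$ and all lengths, we prove that
\[
 L-t+1\;\leq\;\mader(\Theta(\ell_1,\ldots,\ell_t))\;\leq\; L+77\,t\,\max\{t,\lceil L^{1/4}\rceil\}^3
\]
(Theorem~\ref{thm.main}). Hence the Mader number of a theta digraph $\Theta$ is $(1+o(1))|V(\Theta)|$ whenever $t=o(L^{1/4})$. The lengths need not be balanced, and one path may contain almost all of the vertices.

To obtain the leading constant $1$, we must make nearly every vertex that we set aside part of the subdivision. In particular, we cannot reserve spare long paths, as a greedy argument would. Our main tool lengthens any chosen path of a fan at the cost of a single unit of out-degree. It applies in parts of the digraph where any two sets with few out-neighbors intersect. When there is no such part, we find many disjoint sets with few out-neighbors that can be reached along disjoint paths. Long paths built in different sets then do not compete for out-degree.

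The same tool shows that out-degree $|V(\Theta)|-1$ suffices in strongly $(t+1)$-connected digraphs when all lengths are at least two (Corollary~\ref{cor.strong}). For general digraphs, we do not determine the exact value.

\subsection{Organization}

Section~\ref{sec.related} reviews earlier bounds, and Section~\ref{sec.prelim} fixes the notation. Section~\ref{sec.fans} shows how to construct a fan of long paths and how to choose its ends. Section~\ref{sec.main} proves the upper bound, and Section~\ref{sec.conclusion} lists the questions that remain.

\section{Related works}
\label{sec.related}

Mader~\cite{Mader95} proved that minimum out-degree $O(t^3)$ forces two vertices joined by $t$ internally disjoint directed paths. Aboulker et al.~\cite{Aboulker} raised the question of whether these paths can be required to be long, and settled the case $t=2$ with the bound $2(\ell_1+\ell_2)-1$. Gishboliner, Steiner, and Szab\'o~\cite{GSS} improved this bound and proved that every oriented cycle has a finite Mader number. The exact value $\ell_1+\ell_2-1$ is due to Liu and Yoo~\cite{LiuYoo}. Chen et al.~\cite{Chen} studied the case $t=2$ in digraphs with no short directed cycles.

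For general $t$ and general lengths, the only upper bound that we know of comes from~\cite{MaderProof}. That paper shows that minimum out-degree $27k^4$ forces a subdivision of the transitive tournament on $k$ vertices, which gives $\mader(\Theta)\leq 27|V(\Theta)|^4$. Our proof does not use this result.

Two of our techniques have precedents. Passing to a minimal set with few out-neighbors is a theme of Mader's work on local connectivity~\cite{Mader85,Mader95}. Growing long branches from a common vertex, and starting again further ahead when a branch cannot return, appears in the argument of~\cite{Aboulker} for two paths. We also use the standard uncrossing of tight sets. The only theorem that we quote without proof is Menger's theorem.

\section{Preliminaries}
\label{sec.prelim}

Digraphs are finite and have no loops or parallel arcs, but two oppositely directed arcs are allowed. All paths are directed, and the length of a path is its number of arcs. Throughout, $D$ is a digraph with vertex set $V$. For nonempty $B\subseteq V$, we let $D[B]$ be the subdigraph induced by $B$, and $\delta^+(B)$ its minimum out-degree.

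For $X\subseteq V$, let $\Gamma(X)$ be the set of vertices outside $X$ that have an in-neighbor in $X$, and let $\Gamma_B(X)=\Gamma(X)\cap B$. On the subsets of $B$, the function $X\mapsto|X\cup\Gamma_B(X)|$ is a coverage function and is therefore submodular. Subtracting $|X|$ gives
\begin{equation}\label{eq.submodular}
 |\Gamma_B(X)|+|\Gamma_B(Y)|\geq|\Gamma_B(X\cap Y)|+|\Gamma_B(X\cup Y)|
 \qquad (X,Y\subseteq B).
\end{equation}
We also have
\begin{equation}\label{eq.nested}
 |\Gamma_B(Y)|\leq|\Gamma_X(Y)|+|\Gamma_B(X)|\qquad(Y\subseteq X\subseteq B).
\end{equation}

A \emph{fan from $x$} is a family of paths of positive length that start at $x$ and pairwise share no other vertex. We use Menger's theorem in the following form.

\begin{lemma}\label{lem.menger}
Let $x\in X\subseteq B$. Let $Y$ minimize $|\Gamma_B(Y)|$ subject to $x\in Y\subseteq X$. Then there is a fan of $|\Gamma_B(Y)|$ paths from $x$, each having its last vertex in $\Gamma_B(X)$ and all other vertices in $X$.
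\end{lemma}

Every path of this fan leaves $Y$, and so it meets $\Gamma_B(Y)$. By counting, each path contains exactly one vertex of $\Gamma_B(Y)$, and every vertex of $\Gamma_B(Y)$ is used. The part of a path that starts at this vertex is called its \emph{tail}. A tail avoids $Y$, because leaving $Y$ again would require a second vertex of $\Gamma_B(Y)$.

\begin{definition}
Let $B\subseteq V$ be nonempty.
\begin{itemize}
\item A set $X$ is \emph{$r$-closed in $B$} if $\emptyset\neq X\subseteq B$ and $|\Gamma_B(X)|\leq r$.
\item $B$ is \emph{$r$-cohesive} if any two sets that are $r$-closed in $B$ intersect.
\item A set $Q\subseteq B$ is \emph{accessible in $B$} if $|Q\setminus X|\leq|\Gamma_B(X)|$ for every nonempty $X\subseteq B$.
\end{itemize}
\end{definition}

Subsets of an accessible set are accessible. By \eqref{eq.nested}, if $B$ is $r$-cohesive and $X$ is $a$-closed in $B$ with $a\leq r$, then $X$ is $(r-a)$-cohesive.

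\section{Long fans in cohesive sets}
\label{sec.fans}

A theta subdivision can be obtained from a fan of long paths whose ends have a common out-neighbor outside the fan. We first show that any accessible set can serve as the set of ends. We then explain how to find suitable accessible sets in a cohesive set.

\subsection{Lengthening a fan}

We build the paths backward from their ends, while keeping a set of vertices from which the fan can be completed. Before each extension, we shrink this set as far as possible. This creates the one unit of slack that the extension needs.

\begin{lemma}\label{lem.lengthen}
Let $Q=\{q_1,\ldots,q_t\}$ be accessible in $B$, and let $a_1,\ldots,a_t$ be nonnegative integers with $\delta^+(B)\geq t+\sum_{i=1}^t a_i$. Then $D[B]$ contains a fan of $t$ paths in which the $i$-th path ends at $q_i$ and has length at least $a_i+1$.
\end{lemma}
\begin{proof}
We maintain disjoint paths $P_1,\ldots,P_t$ in $D[B]$, where $P_i$ ends at $q_i$, and a nonempty set $X\subseteq B$ disjoint from them. Let $Z$ be the set of their first vertices. After $j$ rounds, the following will hold.
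\begin{itemize}
\item[(a)] $|\Gamma_{X\cup Z}(Y)|\geq t$ for every nonempty $Y\subseteq X$.
\item[(b)] $|\Gamma_B(X)\setminus Z|\leq j$.
\end{itemize}
Initially, $P_i$ is the single vertex $q_i$ and $X=B\setminus Q$. This set is nonempty because $\delta^+(B)\geq t$. Condition (a) follows from accessibility, and (b) holds with $j=0$.

Suppose that $j<\sum_i a_i$, and fix any index $i$. We describe a round that lengthens $P_i$ and shortens no path. By (a), we have $\Gamma_{X\cup Z}(X)=Z$. Hence we can choose an inclusionwise minimal nonempty set $X_0\subseteq X$ such that $Z_0:=\Gamma_{X\cup Z}(X_0)$ has exactly $t$ elements. Apply Lemma~\ref{lem.menger} in $X\cup Z$ to a vertex of $X_0$, with $X_0$ as the minimizer. The tails are $t$ disjoint paths from $Z_0$ to $Z$ that avoid $X_0$ and lie in $X$ apart from their last vertices. Prepend them to $P_1,\ldots,P_t$, so that $Z_0$ becomes the set of first vertices.

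For $Y\subseteq X_0$, we have $\Gamma_{X_0\cup Z_0}(Y)=\Gamma_{X\cup Z}(Y)$. Thus (a) and the minimality of $X_0$ give
\begin{equation}\label{eq.slack}
 |\Gamma_{X_0\cup Z_0}(Y)|\geq t+1\qquad(\emptyset\neq Y\subsetneq X_0).
\end{equation}
Moreover, $\Gamma_B(X_0)\setminus Z_0\subseteq\Gamma_B(X)\setminus Z$. Therefore $|\Gamma_B(X_0)|\leq t+j<\delta^+(B)$, and so $|X_0|\geq2$.

Let $z\in Z_0$ be the first vertex of $P_i$, and let $u\in X_0$ be an in-neighbor of $z$. Prepend the arc $uz$ to $P_i$, and put $X=X_0\setminus\{u\}$ and $Z=(Z_0\setminus\{z\})\cup\{u\}$. The new set $X\cup Z$ is $(X_0\cup Z_0)\setminus\{z\}$, so \eqref{eq.slack} implies (a). The only possible new element of $\Gamma_B(X)\setminus Z$ is $z$, so (b) holds with $j+1$.

Perform $a_i$ rounds for each $i$. Then (a) and Lemma~\ref{lem.menger} give a fan from a vertex of $X$ to $Z$ through $X$. Continuing this fan along $P_1,\ldots,P_t$ proves the lemma.
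\end{proof}

For highly connected digraphs, this already gives the exact bound.

\begin{corollary}\label{cor.strong}
Let $\ell_1,\ldots,\ell_t\geq2$. Every strongly $(t+1)$-connected digraph of minimum out-degree at least $L-t+1$ contains a subdivision of $\Theta(\ell_1,\ldots,\ell_t)$.
\end{corollary}
\begin{proof}
Choose a vertex $y$ and a set $Q$ of $t$ in-neighbors of $y$, and put $B=V\setminus\{y\}$. Since $D[B]$ is strongly $t$-connected, every nonempty $X\subseteq B$ satisfies $|\Gamma_B(X)|\geq t$ or $X\cup\Gamma_B(X)=B$. Hence $Q$ is accessible in $B$. As $\delta^+(B)\geq L-t$, Lemma~\ref{lem.lengthen} applies with $a_i=\ell_i-2$. Append $y$ to each path of the fan.
\end{proof}

\subsection{Choosing the ends}

In a cohesive set, an accessible set can be chosen one vertex at a time.

\begin{lemma}\label{lem.accessible}
Let $B$ be $k$-cohesive with $\delta^+(B)\geq k$. If $W\subseteq B$ meets every set that is $(k-1)$-closed in $B$, then $W$ has a subset of size $k$ that is accessible in $B$.
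\end{lemma}
\begin{proof}
The empty set is accessible, so it suffices to enlarge an accessible set $Q\subseteq W$ with $|Q|<k$. Call a nonempty set $X\subseteq B$ \emph{tight} if $|\Gamma_B(X)|=|Q\setminus X|$. The set $B$ is tight. Any two tight sets are $k$-closed, and hence they intersect. The function $|\Gamma_B(X)|-|Q\setminus X|$ is submodular by \eqref{eq.submodular} and nonnegative on nonempty sets, so their intersection is also tight. Thus some tight set $X_0$ is contained in all tight sets.

The set $\Gamma_B(X_0)\cup(Q\cap X_0)$ has exactly $|Q|$ elements. If $X_0\subseteq Q$, it contains every out-neighbor in $B$ of a vertex of $X_0$, contrary to $\delta^+(B)\geq k$. Hence $X_0\setminus Q$ is nonempty. The same set contains $\Gamma_B(X_0\setminus Q)$, so $X_0\setminus Q$ is $(k-1)$-closed and contains a vertex $v\in W$. Every tight set contains $v$, and for every other nonempty set the accessibility inequality is strict. Therefore $Q\cup\{v\}$ is accessible.
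\end{proof}

The next lemma allows us to take $W$ to be the set of in-neighbors of a single vertex.

\begin{lemma}\label{lem.center}
If $B$ is $2t(t+1)$-cohesive, then there is a vertex $y\in B$ such that every set that is $t$-closed in $B$ contains $y$ or an in-neighbor of $y$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $y\in B$ there is a set $X_y$, $t$-closed in $B$, such that $y$ belongs to $R_y:=B\setminus(X_y\cup I_y)$, where $I_y:=\Gamma_B(X_y)$. Every arc of $D[B]$ that ends in $R_y$ starts in $R_y\cup I_y$.

Choose a minimal set $J\subseteq B$ with $\bigcup_{y\in J}R_y=B$. For each $y\in J$, there is a vertex $p_y\in R_y$ that lies in no $R_z$ with $z\in J\setminus\{y\}$. These vertices are distinct. Put $I=\bigcup_{y\in J}I_y$, so that $|I|\leq t|J|$. For $y\in J$, define
\[
 K_y=\{y\}\cup\{z\in J\colon p_y\in I_z\}.
\]
Each $z\in J$ belongs to at most $t+1$ of the sets $K_y$. Let $C_y$ be the set of vertices reachable from $p_y$ by a path in $D[B]$ that has no vertex in $I$, except possibly $p_y$. Then $p_y\in C_y$ and $\Gamma_B(C_y)\subseteq I$.

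We claim that, for $y,z\in J$,
\begin{equation}\label{eq.labels}
 (C_y\cup\Gamma_B(C_y))\cap R_z\neq\emptyset\quad\Longrightarrow\quad z\in K_y.
\end{equation}
Indeed, there is a path in $D[B]$ from $p_y$ to $R_z$ with no inner vertex in $I$. Following it backward shows that $p_y\in R_z\cup I_z$. If $p_y\in R_z$, then $z=y$, so $z\in K_y$ in either case.

Every vertex of $I$ lies in some $R_z$ with $z\in J$. By \eqref{eq.labels}, it therefore belongs to at most $t+1$ of the sets $\Gamma_B(C_y)$. It follows that
\[
 \sum_{y\in J}\bigl(|\Gamma_B(C_y)|+t|K_y|\bigr)\leq(t+1)|I|+t(t+1)|J|\leq2t(t+1)|J|.
\]
Fix $y\in J$ with $|\Gamma_B(C_y)|+t|K_y|\leq2t(t+1)$. By \eqref{eq.labels}, the sets $R_z$ with $z\in K_y$ cover $C_y$. Hence, if we intersect $C_y$ with the sets $X_z$, $z\in K_y$, one after another, we eventually reach the empty set. The last nonempty intersection is $2t(t+1)$-closed in $B$ by \eqref{eq.submodular}, and it is disjoint from the next set $X_z$. This contradicts cohesiveness.
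\end{proof}

\section{Theta subdivisions in general digraphs}
\label{sec.main}

We now remove all assumptions other than the out-degree.

\begin{theorem}\label{thm.main}
Let $t\geq2$, let $\ell_1\geq\cdots\geq\ell_t$ be positive integers with sum $L$, and put $p=\max\{t,\lceil L^{1/4}\rceil\}$. Every digraph of minimum out-degree at least $L+77tp^3$ contains distinct vertices $x,y$ and $t$ internally disjoint paths from $x$ to $y$ of lengths at least $\ell_1,\ldots,\ell_t$, respectively.
\end{theorem}

Together with \eqref{eq.lower}, the theorem gives the announced estimate.

\begin{corollary}
For $\Theta=\Theta(\ell_1,\ldots,\ell_t)$ with $t\geq2$, we have $\mader(\Theta)=|V(\Theta)|+O(tL^{3/4}+t^4)$. In particular, $\mader(\Theta)=(1+o(1))|V(\Theta)|$ if $t=o(L^{1/4})$.
\end{corollary}

Section~\ref{ssec.dichotomy} proves a dichotomy that holds in every digraph, and Section~\ref{ssec.cell} selects the set to which we apply it. The two outcomes are treated in Sections~\ref{ssec.cohesive} and~\ref{ssec.branching}.

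\subsection{A cohesive set or many branches}
\label{ssec.dichotomy}

A set that is not cohesive contains two disjoint closed sets. We move into one of them and keep the other as a branch. Repeating this may accumulate many out-neighbors, but each of them will lead to a branch.

\begin{lemma}\label{lem.dichotomy}
Let $A\subseteq V$ be nonempty, and let $m,r$ be positive integers. Then one of the following holds.
\begin{itemize}
\item[(i)] Some set $B$ is $mr$-closed in $A$ and $r$-cohesive.
\item[(ii)] There are a vertex $x\in A$, sets $B_1,\ldots,B_m\subseteq A\setminus\{x\}$ that are $mr$-closed in $A$, and paths $S_1,\ldots,S_m$ in $D[A]$ with the following properties. The path $S_j$ starts at $x$ and meets $B_j$ exactly in its last vertex. The sets $(V(S_j)\setminus\{x\})\cup B_j$ are pairwise disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
Call a nonempty set $X\subseteq A$ \emph{supported} if $\Gamma_A(X)$ can be covered by pairwise disjoint subsets of $A\setminus X$, called \emph{territories}, such that each territory $T$ satisfies the following two conditions.
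\begin{itemize}
\item $|T\cap\Gamma_A(X)|\leq r$.
\item $T$ contains a set that is $mr$-closed in $A$ and can be reached in $D[T]$ from every vertex of $T\cap\Gamma_A(X)$.
\end{itemize}
The set $A$ is supported, with no territories. Choose a minimal supported set $X$ with $|\Gamma_A(X)|\leq(m-1)r$. If $X$ is $r$-cohesive, then (i) holds. Otherwise, there are disjoint sets $X_1,X_2$ that are $r$-closed in $X$. Keep $X_2$ fixed and choose $X_1$ maximal. By \eqref{eq.nested}, $X_2$ is $mr$-closed in $A$.

Every $z\in\Gamma_X(X_1)$ can reach $X_2$ in $D[X\setminus X_1]$. Otherwise, we could add to $X_1$ all vertices reachable from $z$ in that digraph. This would keep $X_1$ disjoint from $X_2$ and would add no vertex to $\Gamma_X(X_1)$, contrary to maximality. Consequently, $X_1$ is supported by the territories of $X$ together with the new territory $X\setminus X_1$.

Choose $x\in X_1$, and apply Lemma~\ref{lem.menger} to $x\in X_1\subseteq A$. We obtain a set $Y\subseteq X_1$ and a fan of $|\Gamma_A(Y)|$ paths from $x$ to $\Gamma_A(X_1)$. At most $r$ paths end in any one territory. Adding the tail of each path to the territory in which it ends shows that $Y$ is supported. Since $Y\subsetneq X$, the choice of $X$ implies $|\Gamma_A(Y)|>(m-1)r$.

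Thus some $m$ paths of the fan end in distinct territories of $X_1$. Continue each of them inside its territory until it first meets the $mr$-closed set of that territory. This gives (ii).
\end{proof}

\subsection{A minimal cell}
\label{ssec.cell}

We begin the proof of Theorem~\ref{thm.main}. Set
\[
 m=3p,\qquad r=7p^2,\qquad w=11tp^3 .
\]
Then $D$ has minimum out-degree at least $L+7w$. Since $p\geq t\geq2$, we have $mr\leq w$.

Call a nonempty set $A\subseteq V$ a \emph{cell} if $|\Gamma(A)|\leq\ell_1+2w$ and some path disjoint from $A$, possibly empty, contains all but at most $2w$ vertices of $\Gamma(A)$. Restricting to a cell may lower the out-degree by about $\ell_1$. We will recover this loss by routing the longest path of the subdivision along the path in the definition.

The set $V$ is a cell. Fix an inclusionwise minimal cell $A$ and a corresponding path $P$, and put $Z=\Gamma(A)$. Since $|Z|\leq p^4+2w$, we have $mw\geq pw+2tw>t|Z|$. Hence
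\begin{equation}\label{eq.pigeonhole}
 \text{among any $m$ subsets of $Z$ of size $w$, some $t$ have a common element.}
\end{equation}
Here the $m$ subsets need not be distinct.

For $v\in A$, let $h(v)$ be the number of out-neighbors of $v$ on $P$. Then $h(v)\leq|Z|\leq\ell_1+2w$, and $v$ has at most $h(v)+2w$ out-neighbors outside $A$. If $h(v)\geq w$, let $N(v)\subseteq Z$ consist of the last $w$ out-neighbors of $v$ along $P$. For $y\in N(v)$, the \emph{detour} from $v$ to $y$ is the path that goes from $v$ to its first out-neighbor on $P$ and then follows $P$ to $y$. Its length is greater than $h(v)-w$, and $v$ is its only vertex in $A$.

We apply Lemma~\ref{lem.dichotomy} to $A$, $m$, and $r$. Theorem~\ref{thm.main} follows from the next two lemmas.

\subsection{The cohesive case}
\label{ssec.cohesive}

\begin{lemma}
If outcome (i) of Lemma~\ref{lem.dichotomy} holds, then $D$ contains the paths required in Theorem~\ref{thm.main}.
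\end{lemma}
\begin{proof}
Let $B$ be the set in (i). For nonempty $X\subseteq B$, write $h(X)=\max_{v\in X}h(v)$. Choose such a set $X$ that minimizes
\[
 \phi(X)=w|\Gamma_B(X)|+m\,h(X).
\]
Comparing $X$ with $B$ gives
\[
 |\Gamma_B(X)|\leq\frac{m|Z|}{w}\leq\frac{3p^2}{11t}+6p\leq4p^2 .
\]
Thus $X$ is $3p^2$-cohesive. Note that both $m$ and $2t(t+1)$ are at most $3p^2$.

An out-neighbor of $v\in X$ outside $X$ lies in $\Gamma_B(X)$, in $\Gamma_A(B)$, or outside $A$. These possibilities account for at most $w$, $w$, and $h(X)+2w$ vertices, respectively. Therefore
\begin{equation}\label{eq.degree}
 \delta^+(X)\geq L+3w-h(X)\geq w.
\end{equation}

Suppose first that $h(X)<2w$. Let $y\in X$ be the vertex given by Lemma~\ref{lem.center} for $X$, and put $X'=X\setminus\{y\}$. Then $X'$ is $(3p^2-1)$-cohesive, and $\delta^+(X')\geq L+w$ by \eqref{eq.degree}. A set that is $(t-1)$-closed in $X'$ is $t$-closed in $X$ and misses $y$, so it contains an in-neighbor of $y$. By Lemma~\ref{lem.accessible}, some $t$ in-neighbors of $y$ form an accessible set in $X'$. Apply Lemma~\ref{lem.lengthen} in $X'$ with $a_i=\ell_i$, and append $y$ to each path of the fan. This gives the required paths.

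Suppose now that $h(X)\geq2w$. If $Y$ is $(m-1)$-closed in $X$, then \eqref{eq.nested} gives
\[
 \phi(X)\leq\phi(Y)\leq w\bigl(|\Gamma_B(X)|+m\bigr)+m\,h(Y),
\]
and hence $h(Y)\geq h(X)-w$. Thus the set $W=\{v\in X\colon h(v)\geq h(X)-w\}$ meets every such $Y$. By Lemma~\ref{lem.accessible} and \eqref{eq.degree}, $W$ has a subset $Q$ of size $m$ that is accessible in $X$. Each $q\in Q$ has $h(q)\geq w$, so $N(q)$ is defined. By \eqref{eq.pigeonhole}, there are distinct $q_1,\ldots,q_t\in Q$ and a vertex $y\in N(q_1)\cap\cdots\cap N(q_t)$.

Put $a_1=\ell_1+2w-h(X)\geq0$, and put $a_i=\ell_i$ for $i\geq2$. Then
\[
 t+\sum_{i=1}^ta_i=t+L+2w-h(X)\leq\delta^+(X)
\]
by \eqref{eq.degree}. Lemma~\ref{lem.lengthen} gives a fan in $D[X]$ whose $i$-th path ends at $q_i$ and has length greater than $a_i$. For $i\geq2$, extend the $i$-th path by the arc $q_iy$. Extend the first path by the detour from $q_1$ to $y$. Its length then exceeds
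\[
 a_1+h(q_1)-w\geq a_1+h(X)-2w=\ell_1 .
\]
The paths are internally disjoint, since only the first can have inner vertices outside $A$.
\end{proof}

\subsection{The branching case}
\label{ssec.branching}

\begin{lemma}
If outcome (ii) of Lemma~\ref{lem.dichotomy} holds, then $D$ contains the paths required in Theorem~\ref{thm.main}.
\end{lemma}
\begin{proof}
Let $x$, $B_j$, and $S_j$ be as in (ii), and put $U_j=(V(S_j)\setminus\{x\})\cup B_j$. For each $j$, we find a set $N_j\subseteq Z$ of size $w$ such that, for every $y\in N_j$, there are
\begin{itemize}
\item[(a)] a path from $x$ to $y$ of length at least $\ell_2$ with all inner vertices in $U_j$, and
\item[(b)] a path from $x$ to $y$ of length at least $\ell_1$ with all inner vertices in $U_j\cup V(P)$.
\end{itemize}
This suffices. Indeed, by \eqref{eq.pigeonhole}, some vertex $y$ lies in $N_j$ for $t$ indices $j$. We take path (b) for one of these indices and path (a) for the others. The sets $U_j$ are disjoint from each other and from $P$, so these paths are internally disjoint.

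Fix $j$. Starting at the last vertex of $S_j$, grow a path $R$ in $D[B_j]$ until it has $\ell_1$ vertices or cannot be extended. Let $\lambda$ be its number of vertices, and let $v$ be its last vertex. The path $S_j$ followed by $R$ runs from $x$ to $v$ and has length at least $\lambda$.

Suppose first that $\lambda=\ell_1$. Let $R'$ be $R$ with $v$ removed, and let $C$ be the set of vertices reachable from $v$ in $D[B_j\setminus V(R')]$. Then
\[
 \Gamma(C)\subseteq V(R')\cup\Gamma_A(B_j)\cup Z,
\]
and $|\Gamma_A(B_j)|\leq mr\leq w$. If $|\Gamma(C)\cap Z|\leq w$, then $C$ is a cell with the path $R'$. This is impossible, because $C\subseteq A\setminus\{x\}$ and $A$ is a minimal cell. Hence we may choose $N_j\subseteq\Gamma(C)\cap Z$ of size $w$. For $y\in N_j$, follow $S_j$ and $R$, continue inside $C$ to an in-neighbor of $y$, and then go to $y$. This path satisfies both (a) and (b).

Suppose now that $\lambda<\ell_1$. Then all out-neighbors of $v$ in $B_j$ lie on $R$. At most $w$ further out-neighbors lie in $A$, and at most $h(v)+2w$ lie outside $A$. Since $v$ has out-degree at least $L+7w$, we obtain
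\[
 \lambda+h(v)\geq L+4w .
\]
As $\lambda\leq L$, this gives $h(v)\geq w$, and we set $N_j=N(v)$. As $h(v)\leq\ell_1+2w$, it also gives $\lambda\geq L-\ell_1\geq\ell_2$. Let $y\in N_j$. Following $S_j$, $R$, and the arc $vy$ gives a path as in (a). Following $S_j$, $R$, and the detour from $v$ to $y$ gives a path of length greater than $\lambda+h(v)-w\geq\ell_1$, as in (b).
\end{proof}

\section{Conclusion}
\label{sec.conclusion}

For every fixed number of paths, complete digraphs are asymptotically extremal among the digraphs that contain no subdivision of a given theta digraph. The proof loses $O(tL^{3/4}+t^4)$ in the out-degree. Essentially all of this loss comes from locating a common end of the paths, since lengthening them is exact, as Corollary~\ref{cor.strong} shows.

It remains open whether $\mader(\Theta)-|V(\Theta)|$ is bounded by a function of $t$ alone, and whether \eqref{eq.lower} is attained once the paths are long enough. One may also ask whether $\mader(F')=(1+o(1))|V(F')|$ holds for the subdivisions $F'$ of every fixed acyclic digraph.

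\end{document}
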